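\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Qbar{\overline{\Q}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\cI{{\mathcal I}}
\def\pr{{\rm pr}}
\def\re{{\rm Re}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[thm]{Definition}

\title{Linear relations between conjugates over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smyth's problem asks for which coefficients $a_1,\dots,a_n$ in a field $K$ the equation $\sum a_i\gamma_i=0$ can be solved by conjugates $\gamma_i$ of a non-zero element separable over $K$. For $K=\Q$ and $K=\F_q(t)$, it is known that the triangle inequalities at the places of $K$ are the only obstruction. We solve the problem for all infinite finitely generated fields of positive characteristic, where this remains true, and for all function fields of curves over number fields, where it is false. In the second case the further obstructions come from the points of the curve at which a triangle inequality becomes an equality, and we determine them exactly. This classifies the one-parameter families of relations which can be solved in algebraic numbers of bounded degree. In higher transcendence degree we prove a local-global principle when the archimedean inequalities are everywhere strict.
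\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}

Suppose that conjugates $\gamma_1,\dots,\gamma_n$ of a non-zero algebraic number, not necessarily distinct, satisfy $a_1\gamma_1+\dots+a_n\gamma_n=0$ with $a_i\in\Q^\times$. Smyth observed in \cite{Sm} that no coefficient can then dominate the others: one has $|a_i|\leq\sum_{j\neq i}|a_j|$, and $|a_i|_p\leq\max_{j\neq i}|a_j|_p$ for every prime $p$. He conjectured that these conditions are sufficient. Hardt and Yin proved the analogue over $\F_q(t)$ and proposed a version over number fields (\cite{HY}). Ellenberg and Hardt proved the original conjecture, which they interpreted as a Hasse principle for identically distributed random variables (\cite{EH}).

We study the same question when the coefficients are algebraic functions. As far as we know, it has not been answered over $\Q(t)$. There it has a concrete meaning: a relation with coefficients $a_i(t)$ can be solved if and only if its specializations can be solved in algebraic numbers of bounded degree.

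In section 2 we recall the translation into a problem on permutation matrices and settle the case of positive characteristic (Theorem \ref{charp}). This only requires putting the counting argument of \cite{HY} into a graded ring. The argument works because a finite group has an invariant probability measure.

In characteristic zero the finite group becomes a lattice. Gaussian measures on it give approximate solutions, and the difficulty is to make them exact while keeping them positive and finitely supported. Passing from approximate to exact solutions is also the strategy of \cite{EH}. We need it for lattices of sections of a vector bundle, on which different coordinate projections can have a common quotient. Section 3 treats arbitrary systems of projections between Euclidean lattices, by an induction over such common quotients.

In section 4 we construct the Euclidean structure from Hermitian metrics given locally on a projective variety. The tool is the positivity theorem of Quillen and Catlin--D'Angelo (\cite{Qu}, \cite{CD}). A theorem of this kind was used in \cite{GKVW} to show that certain stable polynomials divide determinants. We deduce that the local conditions suffice, in any transcendence degree, if the archimedean ones are strict at every complex point (Theorem \ref{strict}).

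Section 5 contains the main result, Theorem \ref{main}, which is a necessary and sufficient condition over the function field of a curve. Apart from the relations solved by roots of unity, a triangle inequality may become an equality only at a point where some coefficient vanishes, and an inequality between the vanishing terms must then hold. We do not decide the corresponding boundary cases in transcendence degree $\geq 2$. The proofs also apply to constant coefficients, and do not use the theorem of \cite{EH}, but our subject is the transcendental case.

In section 6 we show that the relation:
$$(1+2t)\gamma_1+(1-2t)\gamma_2+(1+t^2)\gamma_3+(c-t^2)\gamma_4=0$$
can be solved by conjugates over $\Q(t)$ for $c=2$ and not for $c=3$, although in both cases Smyth's conditions hold for every absolute value of $\Q(t)$.

We fix an integer $n\geq2$, a finitely generated field $K$ with algebraic closure $\overline K$, and $a=(a_1,\dots,a_n)\in(K^\times)^n$. Valuations are Krull valuations, possibly trivial. We call $a$ \emph{cyclotomic} if $\sum\zeta_ia_i=0$ for some roots of unity $\zeta_i\in\overline K$. A non-zero vector $c\in\C^n$, or its class in $\PP^{n-1}(\C)$, is \emph{polygonal} if $|c_i|\leq\sum_{j\neq i}|c_j|$ for all $i$. It is \emph{strictly polygonal} if all these inequalities are strict, in which case at least three $c_i$ are non-zero. Hermitian forms are linear in the first variable.

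\section{Smyth tuples}

We recall the reformulations and the necessary conditions of \cite{Sm}, \cite{HY} and \cite{EH}, and we treat positive characteristic.

\begin{definit}
We call $a$ a \emph{Smyth tuple} if there are permutation matrices $\sigma_1,\dots,\sigma_n$ of some size $N\geq1$ such that $\det(\sum a_i\sigma_i)=0$.
\end{definit}

This property is unaffected by scaling $a$ or enlarging $K$. Taking powers of a cyclic permutation, one sees that cyclotomic tuples are Smyth tuples.

\begin{lem}\label{equiv}
The conditions (i) and (ii) below are equivalent. If $K$ is infinite, they are equivalent to (iii).
\begin{enumerate}
\item[(i)] The tuple $a$ is a Smyth tuple.
\item[(ii)] There is a non-zero matrix over $K$ with $n$ columns, whose rows satisfy $\sum a_i\gamma_i=0$ and whose columns are rearrangements of each other.
\item[(iii)] There are $K$-conjugates $\gamma_i$ of a non-zero separable element of $\overline K$ such that $\sum a_i\gamma_i=0$.
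\end{enumerate}
\end{lem}

\begin{proof}
The matrices in (ii) are those with columns $\sigma_if$, where $f\neq0$ is killed by $\sum a_i\sigma_i$.

A finite Galois extension of $K$ with group $G$ is the regular representation of $G$, by the normal basis theorem. Hence (iii) implies (i) with $N=|G|$. Conversely, (i) shows that $\sum a_i\sigma_i$ is not invertible in $K[S_N]$, so it has a kernel in the regular representation. An infinite finitely generated field is Hilbertian and therefore has a Galois extension with group $S_N$ (\cite{FJ}). This gives (iii), with an element of degree at most $N!$.
\end{proof}

The ultrametric condition is:
\begin{enumerate}
\item[(U)] for every valuation $v$ of $K$, the minimum of the $v(a_i)$ is attained at least twice.
\end{enumerate}
It too is unaffected by scaling $a$ or enlarging $K$. Let $\cY$ be an integral scheme with function field $K$ on which $a$ defines a morphism to $\PP^{n-1}_\Z$. Each local ring of $\cY$ is dominated by a valuation ring of $K$. So (U) implies that \emph{at least two coordinates of this morphism are non-zero at every point of $\cY$}.

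In characteristic zero, we let $X_a\subseteq\PP^{n-1}_\Q$ be the Zariski closure of the image of the $K$-point $(a_1:\dots:a_n)$.

\begin{lem}\label{nec}
A Smyth tuple satisfies {\rm (U)}. If moreover $K$ has characteristic zero, every point of $X_a(\C)$ is polygonal.
\end{lem}

\begin{proof}
Suppose $\sum a_i\sigma_if=0$ with $f\neq0$. The least valuation of a coordinate of $\sigma_if$ does not depend on $i$, whence (U). The polynomial $\det(\sum x_i\sigma_i)$ vanishes on $X_a$, and the $\sigma_i$ preserve the Hermitian norm. This gives the second assertion.
\end{proof}

\begin{thm}\label{charp}
If $K$ has characteristic $p>0$, then $a$ is a Smyth tuple if and only if {\rm (U)} holds.
\end{thm}

\begin{proof}
Assume (U). Let $S_d\subseteq K$ be the $\F_p$-span of the monomials of degree $d$ in the $a_i$, and let $S=\bigoplus_dS_d$. For each $i$, the $a_j$ with $j\neq i$ have no common zero on ${\rm Proj}\,S$. Hence $S_{d+1}=\sum_{j\neq i}a_jS_d$ for large $d$. Each coordinate projection of the finite group:
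$$L:=\Big\{\gamma\in S_d^n:\ \sum a_j\gamma_j=0\Big\}$$
is therefore a surjective homomorphism onto $S_d\neq0$. The matrix whose rows are the elements of $L$ satisfies Lemma \ref{equiv}(ii).
\end{proof}

\section{Balanced measures on Euclidean lattices}

We show that projections of a lattice which are compatible with a Euclidean structure admit a finitely supported positive measure with equal images. The induction requires several lattices at once, as well as translates of lattices.

By a \emph{space} we mean a Euclidean vector space $A$ together with a translate $\Lambda_A$ of a full lattice, such that the scalar products of elements of $\Lambda_A$ are rational. A \emph{system} consists of finitely many spaces, each declared to be a \emph{source} or a \emph{target}, and of a finite family of \emph{arrows}. An arrow is a linear map $p:A\to B$ from a source to a target such that:
$$pp^*={\rm id}_B\qquad{\rm and}\qquad p(\Lambda_A)=\Lambda_B.$$
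We assume that each target $B$ receives a number $k_B\geq1$ of arrows. The dimension of a system is the largest dimension of its spaces.

A \emph{measure} is a finitely supported real function $\mu$ on the disjoint union of the $\Lambda_A$, for $A$ a source. For an arrow $p:A\to B$ and $w\in\Lambda_B$, we put:
$$\partial\mu(p,w):=\mu(p^{-1}w)-\frac1{k_B}\sum_{q}\mu(q^{-1}w)$$
where $q$ runs over the arrows into $B$. We call the functions $\partial\mu$ \emph{defects}. The support of a defect $\xi$ is the set of $w$ such that $\xi(p,w)\neq0$ for some $p$. For measures and defects, $\|\ \|$ is the $\ell^1$-norm and the \emph{radius} is the largest length of a point of the support.

\begin{thm}\label{balance}
For every system there is a constant $C$ with the following property. If $r\geq1$ and $\xi$ is a defect of radius $\leq r$, then $\xi=\partial\mu$ for a measure $\mu\geq0$ of radius $\leq Cr$ such that $\|\mu\|\leq e^{C\sqrt r}\|\xi\|$.
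\end{thm}

We need some preparation. Let $\cG$ be the set of partially defined linear maps between the spaces which are composites, on their natural domains, of identity maps, of the isometries $p^*:B\to A$ and of their inverses $p^*B\to B$.

\begin{lem}\label{finite}
The set $\cG$ is finite.
\end{lem}

\begin{proof}
Let $\Lambda_A^\vee\subset A$ be the dual of the lattice $\Lambda_A-\Lambda_A$. Since $p(\Lambda_A)=\Lambda_B$, we have $p^*w\in\Lambda_A^\vee$ if and only if $w\in\Lambda_B^\vee$. So every $g\in\cG$ is an isometry $E\to E'$ between rational subspaces which carries $E\cap\Lambda^\vee$ onto $E'\cap\Lambda^\vee$. In particular it preserves the height, that is, the covolume of this intersection. There are only finitely many rational subspaces of bounded height.

Composing $g$ with a generator first intersects its image with one of finitely many fixed subspaces, and then moves it without changing its height. The intersection either does nothing or lowers the dimension. By induction on the number of such drops, which is bounded, there are finitely many images. As $\cG$ is stable under inversion, there are finitely many domains. Finally, there are only finitely many isometries between two lattices.
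\end{proof}

We call the domains of the elements of $\cG$ \emph{strata}. The spaces themselves and the subspaces $p^*B$ are strata. The identity map of a stratum belongs to $\cG$. Hence the intersection of two strata of a space is a stratum, and so is $gE$ if the stratum $E$ lies in the domain of $g\in\cG$. Let $E(x)$ be the smallest stratum containing a vector $x$. Then $E(gx)=gE(x)$ whenever $gx$ is defined. We write $\pr_E$ for the orthogonal projection onto $E$.

For $y$ in a space $A$, put:
$$F_y:=\{v\in\Lambda_A:\ \pr_{E(y)}v=y\}.$$
If $p:A\to B$ is an arrow and $y\in B$, then $\pr_{E(p^*y)}=p^*\,\pr_{E(y)}\,p$, and therefore:
\begin{equation}\label{fibres}
F_{p^*y}=\Lambda_A\cap p^{-1}(F_y).
\end{equation}

Let $x\neq0$ be a vector in a target with $F_x\neq\emptyset$. By (\ref{fibres}), $F_y\neq\emptyset$ for all $y$ in the finite set $\cG x$. We define a new system, the \emph{link} of $x$. It has one space for each $y\in\cG x$, namely $E(y)^\perp$ with the translated lattice $F_y-y$. For each arrow $p:A\to B$ and each $y\in\cG x\cap B$, it has the arrow $E(p^*y)^\perp\to E(y)^\perp$ induced by $p$.

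Links have smaller dimension than the system. There are finitely many of them up to isomorphism. Indeed $|\cG x|\leq|\cG|$, the strata are finite in number, and by rationality $\pr_{E^\perp}\Lambda_A$ is a finite union of cosets of $(\Lambda_A-\Lambda_A)\cap E^\perp$.

By (\ref{fibres}), the restrictions of a defect $\xi$ to the sets $F_y$, translated by $-y$, form a defect $\xi_x$ of the link. Conversely, let $\nu=(\nu_y)$ be a measure on the link with $\partial\nu=\xi_x$. Let $\widetilde\nu$ be the sum of the $\nu_y$ translated by $y$. Then:
\begin{equation}\label{extend}
\partial\widetilde\nu=\sum_{y}\xi\cdot 1_{F_y}+\rho
\end{equation}
where $y$ runs over the elements of $\cG x$ in targets. The term $\rho$ comes from the arrows which are absent from the link. It is supported at points $p(y+v)$, where $p:A\to B$ is an arrow, $y\in\cG x\cap A$ does not lie in $p^*B$, and $\nu_y(v)\neq0$.

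\begin{lem}\label{descent}
Assume Theorem \ref{balance} for the links of a system. Then there are $\eta>0$, $r_0\geq1$ and $C$ with the following property. For $r\geq r_0$ and a defect $\xi$ of radius $\leq r$, there is a measure $\mu\geq0$ of radius $\leq2r$ with $\|\mu\|\leq e^{C\sqrt r}\|\xi\|$ such that $\xi-\partial\mu$ has radius $\leq(1-\eta)r$.
\end{lem}

\begin{proof}
We prove by induction on $d$ the same statement with the following conclusion, for some $\eta_d\in(0,1]$:
\begin{enumerate}
\item[$(*_d)$] $\xi-\partial\mu$ has radius $\leq r$, and $|\pr_Ew|\leq(1-\eta_d)r$ for all $w$ in its support and all strata $E$ of dimension $\leq d$ in the space of $w$.
\end{enumerate}
This suffices because targets are strata. For $d=0$, take $\mu=0$ and $\eta_0=1$. For $d\geq1$, we may assume that $\xi$ itself satisfies $(*_{d-1})$. Write $\eta=\eta_{d-1}$.

\textit{Step 1: the constants.} For a stratum $E$ of dimension $d$, let $Q_E$ be the compact set of $x\in E$ such that:
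$$1-\eta/2\leq|x|\leq1,\qquad|\pr_{E'}x|\leq1-\eta\ \text{ for all strata }E'\subsetneq E.$$
For $x\in Q_E$ we have $E(x)=E$. So the $Q_E$ are disjoint, and $gQ_E=Q_{gE}$ when $g\in\cG$ is defined on $E$. If $p:A\to B$ is an arrow and $E\subseteq A$ is not contained in $p^*B$, then $|px|<|x|\leq1$ on $Q_E$. By compactness there is $\delta\in(0,1)$ such that $|px|\leq1-\delta$ in all these cases, and such that distinct sets $Q_E$ in the same space are at distance $>\delta$.

Let $C_0\geq1$ be a constant in Theorem \ref{balance} valid for all links. Choose $\eta'>0$ with:
$$\eta'<\min(\eta,\delta)/2\qquad{\rm and}\qquad C_0\sqrt{2\eta'}\leq\delta/2.$$
We assume $r$ so large that $r':=\sqrt{2\eta'}\,r\geq1$.

\textit{Step 2: erasing one orbit.} Suppose that $w$ is in the support of $\xi$, that $E$ is a stratum of dimension $d$, and that $x:=\pr_Ew$ has length $>(1-\eta')r$. Then $x/r\in Q_E$ by $(*_{d-1})$, and $w\in F_x$. Every $y\in\cG x$ satisfies $y/r\in Q_{E(y)}$ and $|y|=|x|$.

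By Pythagoras, the points of $F_y$ in the support of $\xi$ are within $r'\leq\delta r/2$ of $y$. So no point of the support lies in two sets $F_y$, $F_{y'}$ with $y\neq y'$ in $\cG x$. Indeed these sets are disjoint if $E(y)=E(y')$, and otherwise $|y-y'|>\delta r$.

The defect $\xi_x$ has radius $\leq r'$. Hence $\xi_x=\partial\nu$ with $\nu\geq0$ of radius $\leq\delta r/2$ and $\|\nu\|\leq e^{C_0\sqrt r}\|\xi_x\|$. The measure $\widetilde\nu$ has radius $\leq2r$. The term $\rho$ in (\ref{extend}) has radius at most:
$$(1-\delta)r+\delta r/2<(1-\eta')r.$$
Thus, on the set of points of length $>(1-\eta')r$, replacing $\xi$ by $\xi-\partial\widetilde\nu$ erases $\xi$ on the union of the $F_y$ and changes nothing else.

\textit{Step 3: conclusion.} The points of length $>(1-\eta')r$ which remain in the support still satisfy the inequalities of $(*_{d-1})$. So we can repeat Step 2 until no such pair $(w,E)$ is left. The erased parts are disjoint, so the total mass used is at most $e^{C_0\sqrt r}\|\xi\|$. The result satisfies $(*_d)$ with $\eta_d=\eta'$.
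\end{proof}

\begin{proof}[Proof of Theorem \ref{balance}]
We use induction on the dimension. A system of dimension $0$ has no links, so Lemma \ref{descent} is available in every case. We iterate it, noting that $\sum_k\sqrt{(1-\eta)^kr}=O(\sqrt r)$. After increasing $C$, every defect $\xi$ of radius $\leq r$, with $r\geq 1$, can be written:
\begin{equation}\label{reduce}
\xi=\partial\mu+\rho,\qquad\mu\geq0,\qquad\|\mu\|+\|\rho\|\leq e^{C\sqrt r}\|\xi\|
\end{equation}
where $\mu$ has radius $\leq2r$ and $\rho$ is a defect of radius $\leq r_0$.

The defects of radius $\leq r_0$ form a finite dimensional vector space. Choose on it a linear section $s$ of $\partial$. All the measures $s(\rho)$ are supported in one finite set $S$. It is enough to find a measure $\beta\geq0$ with $\partial\beta=0$ which is positive on $S$. Indeed, for a suitable constant $C'$, the measure $\mu+s(\rho)+C'\|\rho\|\beta$ then has the required properties.

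Let ${\rm vol}(A)$ be the covolume of $\Lambda_A$. For large $T$ and $v\in\Lambda_A$, put:
$$G_T(v):={\rm vol}(A)\,T^{-\dim A}e^{-\pi|v|^2/T^2}.$$
Let $p:A\to B$ be an arrow and $w\in\Lambda_B$. For $v\in\Lambda_A\cap p^{-1}w$ we have $|v|^2=|w|^2+|v-p^*w|^2$, and $v-p^*w$ runs over a translate of a fixed lattice in $\ker p$, of covolume ${\rm vol}(A)/{\rm vol}(B)$. The Poisson formula gives, uniformly in $w$ and for some $c>0$:
$$\sum_{pv=w}G_T(v)={\rm vol}(B)\,T^{-\dim B}e^{-\pi|w|^2/T^2}\big(1+O(e^{-cT^2})\big).$$
The main term does not depend on $p$, and its sum over $w$ is bounded. The mass of $G_T$ on $|v|>T^2$ is also $O(e^{-cT^2})$, after decreasing $c$. So the restriction $g_T$ of $G_T$ to $|v|\leq T^2$ is a measure whose defect has radius $\leq T^2$ and norm $O(e^{-cT^2})$.

Apply (\ref{reduce}) to $\xi=-\partial g_T$. We get $\|\rho\|=O(e^{CT-cT^2})$, while on $S$ the measure $g_T$ is bounded below by a fixed negative power of $T$. For large $T$, we can therefore take $\beta:=g_T+\mu+s(\rho)$.
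\end{proof}

\begin{cor}\label{lattice}
Let $p_1,\dots,p_n:L\to W$ be surjections between non-zero free $\Z$-modules of finite rank. Suppose that there is a positive definite symmetric tensor $\Theta\in L_\R\otimes L_\R$ such that $(p_i\otimes p_i)\Theta$ does not depend on $i$. Then there is a finite family of elements of $L$, not all zero, whose images under $p_1,\dots,p_n$ are rearrangements of each other.
\end{cor}

\begin{proof}
The equations on $\Theta$ are linear and rational, so we may take $\Theta$ rational. The tensor $\Theta$ and its common image are scalar products on the duals of $L_\R$ and $W_\R$, for which the transposes of the $p_i$ are isometries. With the dual scalar products we obtain a system with one source, one target and arrows $p_i$.

Let $\delta_v$ be the unit mass at some $v\neq0$ in $L$. Theorem \ref{balance} gives $\mu\geq0$ with $\partial(\mu+\delta_v)=0$. The equations $\partial=0$ are rational, so they have a solution in positive integers with the same support as $\mu+\delta_v$. We use these integers as multiplicities.
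\end{proof}

\section{Hermitian metrics and the strict case}

From now on $K$ has characteristic zero. We construct the tensor $\Theta$ on the sections of a vector bundle, starting from local data.

We use the following theorem (\cite{Qu} for scalars, \cite{CD} for matrices).

\begin{thm}[Quillen, Catlin--D'Angelo]\label{quillen}
Let $M(z)$ be a Hermitian matrix whose entries are polynomials in $(z,\bar z)$ of bidegree $(e,e)$, with $z\in\C^{m+1}$. Suppose that $M(z)$ is positive definite for $z\neq0$. Then, for all large $d$, the matrix $|z|^{2d}M(z)$ is a finite sum of matrices $q(z)q(z)^*$, where the $q$ are column vectors of holomorphic homogeneous polynomials of degree $d+e$.
\end{thm}

Let $Y\subseteq\PP^m_\C$ be an integral projective variety, $V$ a vector bundle on $Y$ and $p_1,\dots,p_n$ sections of $V^\vee$. An \emph{algebraic form} on $V^\vee$ is a Hermitian form of the shape:
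\begin{equation}\label{form}
h(\lambda,\lambda)=|z|^{-2e}\sum_{k=1}^r\epsilon_k|\lambda(s_k)|^2,\qquad s_k\in H^0(Y,V(e)),\quad\epsilon_k=\pm1.
\end{equation}
These forms make up a module over the ring $R$ of functions on $Y(\C)$ of the shape $|z|^{-2e}F(z,\bar z)$, with $F$ real of bidegree $(e,e)$. We say that $h$ is \emph{equilateral} if the function $h(p_i,p_i)$ does not depend on $i$. We say that a point $y\in Y(\C)$ is \emph{good} if some equilateral algebraic form is positive definite at $y$.

Let $R_y$ be the localization of $R$ at $y$. The ring $R_y\otimes\C$ contains $\cO_{Y,y}$. Consider a Hermitian form whose matrix in a local algebraic frame has entries in $R_y\otimes\C$. After multiplication by an element of $R$ which is positive at $y$, it becomes an algebraic form. Moreover, if real linear equations with coefficients in $R_y$ have independent linear parts at $y$, every solution at $y$ lifts to $R_y$ by Cramer's rule. To see that $y$ is good, it is therefore enough to give such equations on $h$ which force $h$ to be equilateral, are independent at $y$, and have a positive definite solution at $y$.

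\begin{prop}\label{model}
Let $\cY\subseteq\PP^m_\Z$ be a closed integral subscheme with function field $K$ and normal generic fibre $Y$. Let $\cV\subseteq\cO_\cY^n$ be a coherent subsheaf, locally free on $Y$, whose sections satisfy $\sum a_i\gamma_i=0$. Assume that:
\begin{enumerate}
\item[(i)] each coordinate projection $p_i:\cV\to\cO_\cY$ is surjective;
\item[(ii)] every point of every component of $Y_\C$ is good.
\end{enumerate}
Then $a$ is a Smyth tuple.
\end{prop}

\begin{proof}
Put $L:=H^0(\cY,\cV(d))$ and $W:=H^0(\cY,\cO(d))$. For large $d$ these are non-zero free $\Z$-modules, and the $p_i:L\to W$ are surjective by Serre vanishing. It is enough to construct $\Theta$ as in Corollary \ref{lattice}. Dividing the resulting family by a non-zero element of $W$ then gives Lemma \ref{equiv}(ii).

It is even enough to construct a positive definite Hermitian tensor in $L_\C\otimes\overline{L_\C}$ with equal images, since we can take its real part in a basis of $L$. As $Y$ is normal, $Y_\C$ is a disjoint union of integral varieties, and $L_\C$ and $W_\C$ decompose accordingly. So we work on one component, which we now call $Y$, with its bundle $V$.

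\textit{Step 1.} By (ii) and compactness, there are finitely many equilateral algebraic forms $h_k$ and a continuous partition of unity $(\varphi_k)$ such that $\sum\varphi_kh_k$ is positive definite everywhere. By the Stone--Weierstrass theorem, the $\varphi_k$ are uniform limits of elements of $R$. We thus obtain an equilateral algebraic form $h$ which is positive definite everywhere.

\textit{Step 2.} Write $h$ as in (\ref{form}). Since $h$ is definite, the $s_k$ define a surjection $\cO_{\PP^m}^r\to V(e)$ of sheaves on $\PP^m_\C$. Its kernel is generated by finitely many column vectors $g_l$ of homogeneous polynomials of a common degree $b$. Put:
$$M(z):=|z|^{2b}\,{\rm diag}(\epsilon_1,\dots,\epsilon_r)+C\sum_lg_l(z)g_l(z)^*.$$
If a non-zero linear form on $\C^r$ kills all the $g_l(z)$, then $z$ lies over a point of $Y$ and the linear form comes from the fibre of $V^\vee$. So the first term of $M$ is positive wherever the second vanishes. By compactness, $M(z)$ is positive definite for all $z\neq0$ if $C$ is large.

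Apply Theorem \ref{quillen} to $M-\varepsilon|z|^{2b}{\rm Id}$ for a small $\varepsilon>0$, and add back the scalar term. For all large $d$ we get $|z|^{2(d-e-b)}M=\sum qq^*$, where the vectors $q$ span the whole of $H^0(\PP^m,\cO(d-e))^r$. For large $d$ their images $f_l$ span $H^0(Y,V(d))$. Since the $g_l$ map to zero, we have:
$$\sum_l|p_i(f_l)|^2=|z|^{2d}h(p_i,p_i).$$
This function does not depend on $i$. As $Y$ is integral, polarization shows that the tensor $\sum_lp_i(f_l)\otimes\overline{p_i(f_l)}$ does not depend on $i$ either. So $\sum_lf_l\otimes\overline{f_l}$ is the required tensor.
\end{proof}

\begin{lem}\label{polygon}
Suppose that, near $y$, the bundle $V$ is the kernel of $(a_1,\dots,a_n):\cO^n\to\cO$ and the $p_i$ are the coordinates. If $a(y)$ is strictly polygonal, then $y$ is good.
\end{lem}

\begin{proof}
We use the equations $h(p_i,p_i)=1$. Suppose that a real combination $\sum c_i|\gamma_i|^2$ vanishes on the hyperplane $V_y$. It then has rank $\leq2$, so there is an index $k$ with $c_k=0$ and $a_k(y)\neq0$. The $k$-th basis vector lies in the radical and outside $V_y$, so the form is zero. The equations are therefore independent at $y$.

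A positive definite solution at $y$ amounts to unit vectors $e_i$ in a Hermitian space whose only linear relation, up to scalars, is $\sum a_i(y)e_i=0$. Indices with $a_i(y)=0$ are given new orthogonal directions. For the remaining $s\geq3$ indices, it suffices to find a closed polygon spanning $\R^{s-1}$ with side lengths $\ell_i=|a_i(y)|$, and to divide its sides by the $a_i(y)$.

For $s=3$ we take a non-degenerate triangle. For $s>3$, put $\ell'=\ell_3+\dots+\ell_s$. The strict inequalities allow us to choose $\ell$ with:
$$\max\big(|\ell_1-\ell_2|,\ 2\max_{j\geq3}\ell_j-\ell'\big)<\ell<\min(\ell_1+\ell_2,\ \ell').$$
Then $(\ell,\ell_3,\dots,\ell_s)$ and $(\ell,\ell_1,\ell_2)$ are strictly polygonal. We realize the first by induction, and erect the triangle on the side $\ell$ in a new direction.
\end{proof}

\begin{thm}\label{strict}
Suppose that {\rm (U)} holds and that every point of $X_a(\C)$ is strictly polygonal. Then $a$ is a Smyth tuple.
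\end{thm}

\begin{proof}
We may assume that $a_1=1$ and that $K$ is generated by the $a_i$. Let $\cY$ be the normalization of the closure of $X_a$ in $\PP^{n-1}_\Z$, and let $\cV$ be the sheaf of all solutions of $\sum a_i\gamma_i=0$ in $\cO_\cY^n$. At any point and for any $i$, condition (U) gives a non-zero coordinate $a_l$ with $l\neq i$. So $\cV$ is locally free and $p_i$ is surjective. We conclude by Lemma \ref{polygon} and Proposition \ref{model}.
\end{proof}

\section{Function fields of curves}

In this section $K$ has transcendence degree one over $\Q$. We determine all Smyth tuples.

Let $\overline Y$ be the smooth projective curve over $\Qbar$ with function field $K\Qbar\subset\overline K$. Let $x\in\overline Y(\Qbar)$, with local parameter $\varpi$. The \emph{leading vector} at $x$ of a non-zero tuple $g$ of functions is the value at $x$ of $\varpi^{-e}g$, where $e$ is the least order at $x$ of an entry of $g$. It is non-zero and well defined up to a scalar. We write $a(x)$ for the leading vector of $a$. Below, $\tau$ runs over the embeddings $\Qbar\to\C$.

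\begin{definit}\label{block}
The point $x$ is \emph{strict} if $\tau a(x)$ is strictly polygonal for all $\tau$.

A \emph{block} at $x$ consists of a proper subset $J\subsetneq\{1,\dots,n\}$ containing all $j$ with $a(x)_j\neq0$, and of roots of unity $(\zeta_j)_{j\in J}$. Put $u:=\sum_{j\in J}\zeta_ja_j$, and let $(c,(b_j)_{j\notin J})$ be the leading vector of $(u,(a_j)_{j\notin J})$ at $x$. The block is \emph{small} if:
$$|\tau c|<\sum_{j\notin J}|\tau b_j|\qquad\text{for all }\tau.$$
\end{definit}

Since $J$ is proper, blocks exist only at the finitely many points where a coordinate of $a(x)$ vanishes.

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $a$ is a Smyth tuple;
\item[(ii)] either $a$ is cyclotomic, or {\rm (U)} holds and every $x\in\overline Y(\Qbar)$ is strict or carries a small block.
\end{enumerate}
\end{thm}

\begin{proof}
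Assume (i), with $a$ not cyclotomic. Condition (U) holds by Lemma \ref{nec}. Let $x$ be a point which is not strict. Choose a vector $f$ of functions with $\sum a_j\sigma_jf=0$, scaled so that it is regular at $x$ with value $v\neq0$. Then $\sum a(x)_j\sigma_jv=0$.

For some embedding and some index $i$, the $i$-th coordinate of $a(x)$ has absolute value at least the sum of the other absolute values. The vectors $\sigma_jv$ all have the same length, so we are in the case of equality of the triangle inequality. Hence the set:
$$J:=\{j:\ \sigma_jv\in\Qbar\cdot\sigma_iv\}$$
contains all $j$ with $a(x)_j\neq0$. For $j\in J$, write $\sigma_jv=\zeta_j\sigma_iv$. Then $\zeta_j$ is an eigenvalue of a permutation matrix, so it is a root of unity. Put $u=\sum_{j\in J}\zeta_ja_j$.

Now take any $\tau$ and use it to view $\Qbar$ in $\C$. Extend the standard Hermitian product $\langle\ ,\ \rangle$ linearly, in its first variable, to vectors of functions. For $j\in J$ we have:
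$$\langle\sigma_jf,\sigma_iv\rangle=\langle\sigma_jf,\zeta_j^{-1}\sigma_jv\rangle=\zeta_j\langle f,v\rangle.$$
Pairing the relation $\sum a_j\sigma_jf=0$ with $\sigma_iv$ gives an identity of functions:
\begin{equation}\label{pair}
u\,\langle f,v\rangle+\sum_{j\notin J}a_j\langle\sigma_jf,\sigma_iv\rangle=0.
\end{equation}
The function $\langle f,v\rangle$ takes the value $|v|^2\neq0$ at $x$. If $J$ were the whole set we would get $u=0$, which is excluded. So $(J,\zeta)$ is a block. The leading terms of (\ref{pair}) give:
$$c\,|v|^2+\sum_{j\notin J}b_j\langle\sigma_jv,\sigma_iv\rangle=0.$$
In particular some $b_j$ is non-zero. For $j\notin J$ we have $|\langle\sigma_jv,\sigma_iv\rangle|<|v|^2$, so the block is small. This proves (ii).

Assume (ii). We may suppose that we are in the second case. We construct a pair $(\cY,\cV)$ as in Proposition \ref{model}.

\textit{Step 1: the model.} Let $Z$ be the set of points which are not strict. It is finite, and we fix a small block $(J_x,\zeta_x)$ at each $x\in Z$.

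For any $\tau$, the vector $\tau a$ is strictly polygonal at all complex points of $\tau\overline Y$ outside $\tau Z$. Indeed the exceptions form a semi-algebraic set defined over the real algebraic numbers. If it were not empty it would contain an algebraic point, contrary to the definition of $Z$.

The curve, the $a_j$, the points of $Z$ and the roots of unity $\zeta_{x,j}$ are defined over a number field. Let $Y$ be the resulting curve over this number field, viewed as a projective $\Q$-scheme, and replace $K$ by its function field. For each pair $x\neq x'$ in $Z$, choose a function with a zero at $x$ and a pole at $x'$. Let $\cY$ be the closure of $Y$ in a product of projective spaces over $\Z$, under a projective embedding, the map $a$, and these functions. Then $\cY$ has generic fibre $Y$, the map $a$ extends to $\cY$, and the closures of the points of $Z$ are disjoint.

\textit{Step 2: the sheaf.} Whenever we work in a local ring, we scale $a$ so that its entries generate the unit ideal. By (U), at least two of them are then units.

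For $x\in Z$, let $e_x\geq1$ be the least order at $x$ of the $a_j$ with $j\notin J_x$. As the block is small, $u$ has order $\geq e_x$. Let $\cI_x\subset\cO_\cY$ be the ideal of functions of order $\geq e_x$ at $x$. Its zero set is the closure of $x$. Let $\cV$ be the sheaf of $\gamma\in\cO_\cY^n$ such that:
$$\sum a_j\gamma_j=0,\qquad\zeta_{x,j}^{-1}\gamma_j\equiv\zeta_{x,k}^{-1}\gamma_k\bmod\cI_x\quad(x\in Z,\ j,k\in J_x).$$
It is coherent, and locally free on the smooth curve $Y$.

We check that $p_i$ is surjective at a point $z\in\cY$. Choose $l\neq i$ such that $a_l$ is a unit at $z$. If $z$ is not in the closure of a point of $Z$, take $\gamma_i=1$, $\gamma_l=-a_i/a_l$ and the other entries zero. Otherwise $z$ is in the closure of a unique $x\in Z$, and we drop the index $x$. The functions $u$ and $a_j$, for $j\notin J$, lie in $\cI$. In particular $l\in J$. Take $\gamma_j=\zeta_j$ for $j\in J$ and $\gamma_j=1$ for $j\notin J$, and then subtract from $\gamma_l$ the element:
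$$a_l^{-1}\Big(u+\sum_{j\notin J}a_j\Big)\in\cI.$$
This gives a section of $\cV$ whose $i$-th coordinate is a unit.

\textit{Step 3: the metric.} The complex points which do not lie over $Z$ are good by Lemma \ref{polygon}. Let $y$ lie over $x\in Z$. Number the indices so that $a_1$ and $a_2$ are units at $y$, whence $1,2\in J$. Near $y$ we have the following sections of the dual of $\cV$:
$$q_j:=\zeta_j^{-1}p_j\quad(j\in J),\qquad\theta_j:=\varpi^{-e}(q_j-q_1)\quad(j\in J,\ j\neq1).$$
In these terms the equation of $\cV$ reads:
\begin{equation}\label{relation}
\sum_{j\in J,\,j\neq1}\zeta_ja_j\theta_j+\varpi^{-e}u\,q_1+\sum_{j\notin J}\varpi^{-e}a_j\,p_j=0.
\end{equation}
Since $a_2$ is a unit, a frame of the dual is formed by $q_1$, the $\theta_j$ with $j\neq2$, and the $p_j$ with $j\notin J$. We impose on $h$ the equations:
\begin{align*}
h(q_1,q_1)=h(p_j,p_j)&=1&&(j\notin J),\\
h(\theta_j,q_1)+\tfrac12\,\overline\varpi^{\,e}\,h(\theta_j,\theta_j)&=0&&(j\in J,\ j\neq1).
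\end{align*}
They force $h$ to be equilateral, because for $j\in J$, $j\neq1$:
$$h(p_j,p_j)=h(q_1,q_1)+2\re\big(\varpi^eh(\theta_j,q_1)\big)+|\varpi|^{2e}h(\theta_j,\theta_j)=1.$$

At $y$, all these equations except the one for $\theta_2$ prescribe distinct entries of the matrix of $h$. Let $c$ and $b_j$ be the values at $y$ of $\varpi^{-e}u$ and $\varpi^{-e}a_j$. By (\ref{relation}), the equation for $\theta_2$ is equivalent at $y$, given the others, to:
$$\sum_{j\notin J}b_j\,h(p_j,q_1)=-c.$$
Some $b_j$ is non-zero, so the equations are independent. Since $|c|<\sum|b_j|$, there are $\lambda_j\in\C$ with $|\lambda_j|<1$ and $\sum b_j\lambda_j=-c$. Take $q_1$, the $\theta_j$ with $j\neq2$, and auxiliary vectors $e_j$ for $j\notin J$ to be orthonormal, and set:
$$p_j=\lambda_jq_1+\sqrt{1-|\lambda_j|^2}\;e_j.$$
This is a positive definite solution at $y$. Hence $y$ is good, and Proposition \ref{model} gives (i).
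\end{proof}

\section{Families of relations over $\Q$}

We take $K=\Q(t)$. We interpret Theorem \ref{main} in terms of algebraic numbers, and show that its conditions are stronger than those of Smyth.

Let $t_0\in\Q$ be a point at which all the $a_i$ are defined and non-zero. Let $d(t_0)$ be the least degree of a non-zero algebraic number having conjugates $\gamma_i$ with $\sum a_i(t_0)\gamma_i=0$. Put $d(t_0)=\infty$ if there is no such number.

\begin{cor}\label{degree}
If $a$ satisfies condition {\rm (ii)} of Theorem \ref{main}, then $d(t_0)$ is bounded. Otherwise, for every $D$, there are only finitely many $t_0$ with $d(t_0)\leq D$.
\end{cor}

\begin{proof}
An identity $\det(\sum a_i\sigma_i)=0$ of size $N$ specializes at every $t_0$, and gives $d(t_0)\leq N!$ by the proof of Lemma \ref{equiv}. Conversely, if $d(t_0)\leq D$, some determinant of this kind of size $\leq D!$ vanishes at $t_0$. There are finitely many such determinants, and if $a$ is not a Smyth tuple each has finitely many zeros.
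\end{proof}

\begin{prop}\label{example}
For $c\in\{2,3\}$, let $a=(1+2t,\ 1-2t,\ 1+t^2,\ c-t^2)$. Then {\rm (U)} holds and every point of $X_a(\C)$ is polygonal. The tuple $a$ is a Smyth tuple for $c=2$ and is not one for $c=3$.
\end{prop}

\begin{proof}
We view the entries as binary quadratic forms. For (U), it is enough to see that at least two of them are non-zero at every point of $\PP^1$ over every field. At $t=\infty$ the vector is $(0,0,1,-1)$. At a finite point, suppose that one of $1\pm2t$ vanishes. Then the characteristic is not $2$ and the other equals $2$. The last two entries are $5/4$ and $(4c-1)/4$, which cannot both vanish.

Let $t\in\C$ and $w=t^2$. We have $\big||a_1|-|a_2|\big|\leq2<c+1\leq|a_3|+|a_4|$, so the inequalities for $a_1$ and $a_2$ are strict. The two others amount to $|\Delta|\leq m$, where $\Delta:=|a_4|-|a_3|$ and $m:=|a_1|+|a_2|$. From $|a_4|^2-|a_3|^2=(c+1)(c-1-2\re w)$ we get:
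$$|\Delta|\leq\min\big(c+1,\ |c-1-2\re w|\big).$$
Moreover $m\geq\max(2,4|t|)$ and $m^2=2+8|w|+2|1-4w|$. There are three cases:
\begin{enumerate}
\item[(a)] if $|t|\geq1$, then $|\Delta|\leq c+1\leq4\leq m$;
\item[(b)] if $|t|<1$ and $\re w\geq0$, then $|\Delta|\leq c-1\leq2\leq m$;
\item[(c)] if $|t|<1$ and $\re w=-s<0$, then $\Delta^2\leq(2+2s)^2<4+16s\leq m^2$.
\end{enumerate}
So $a(t)$ is polygonal for all $t\in\PP^1(\C)$. If $c=2$, it is strictly polygonal for $t\neq\infty$.

At $t=\infty$, take $J=\{3,4\}$ and $\zeta_3=\zeta_4=1$. Then $u=c+1$, the leading vector of $(u,a_1,a_2)$ is $(0,2,-2)$, and the block is small. By Theorem \ref{main}, $a$ is a Smyth tuple for $c=2$.

A relation $\sum\zeta_ia_i=0$ would force $\zeta_1=\zeta_2$, $\zeta_3=\zeta_4$ and $2\zeta_1+(c+1)\zeta_3=0$. So neither tuple is cyclotomic. For $c=3$ we have $a(0)=(1,1,1,3)$. This point is not strict and carries no block, so $a$ is not a Smyth tuple.
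\end{proof}

For $c=3$, the same proof shows that Smyth's conditions hold at every rational $t_0\neq\pm1/2$. Each of these relations is therefore satisfied by conjugate algebraic numbers, by \cite{EH}. By Corollary \ref{degree}, their degrees necessarily tend to infinity with the height of $t_0$.

\begin{thebibliography}{GKVW}

\bibitem[CD]{CD} D. Catlin, J. D'Angelo, \emph{Positivity conditions for bihomogeneous polynomials}, Math. Res. Lett. 4 (1997), 555--567.

\bibitem[EH]{EH} J. Ellenberg, W. Hardt, \emph{Smyth's conjecture and a non-deterministic Hasse principle}, preprint, 2025.

\bibitem[FJ]{FJ} M. Fried, M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem[GKVW]{GKVW} A. Grinshpan, D. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, H. Woerdeman, \emph{Contractive determinantal representations of stable polynomials on a matrix polyball}, Math. Z. 283 (2016).

\bibitem[HY]{HY} W. Hardt, J. Yin, \emph{Linear relations among Galois conjugates over $\F_q(t)$}, Res. Number Theory 8 (2022).

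\bibitem[Qu]{Qu} D. Quillen, \emph{On the representation of Hermitian forms as sums of squares}, Invent. Math. 5 (1968), 237--242.

\bibitem[Sm]{Sm} C. J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory 23 (1986), 243--254.

\end{thebibliography}

\end{document}
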